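# A short proof of the gradient estimate for the linearized translator equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Haslhofer and Hershkovits proved a sharp gradient estimate for the linearized translator equation on the oval-bowls in $\mathbb R^4$. Their proof uses numerical bounds for the bowl soliton, an enhanced concavity estimate, and supersolutions glued across three regions. We replace all three by one explicit barrier. The estimate follows on a longer time interval.

## 1. The theorem

Fix an oval-bowl $M=\operatorname{graph}(\phi)\subset\mathbb R^4$. It is a convex noncollapsed translator with $\min\phi=\phi(0)=0$, even in $x_1$ and rotationally symmetric in $(x_2,x_3)$. Let $\Omega_h=\{\phi<h\}$, and let $L_\phi$ be the linearization of the translator operator
$$\operatorname{div}\frac{D\phi}{\sqrt{1+|D\phi|^2}}-\frac1{\sqrt{1+|D\phi|^2}}.$$
We consider rotationally symmetric solutions $u\in C^{3,\alpha}$ of
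$$L_\phi u=f\ \text{ in }\Omega_h,\qquad u=0\ \text{ on }\partial\Omega_h .$$

On $M$ put
$$\rho=|(x_2,x_3)|,\quad t=-x_4,\quad T=-\tau=\log x_4,\quad \epsilon=e^{-T/2},\quad y=\epsilon x_1,\quad v=\epsilon\rho .$$
Write $M$ as $\rho=V(x_1,t)$. For $x_1>0$ also write it as $x_1=X(\rho,t)$, or equivalently $y=Y(v,\tau)$. The variations and inhomogeneities of [1] are
$$w=-\epsilon V_tu,\quad g=\epsilon^{-1}\sqrt{1+|DV|^2}\,f,\qquad W=-\epsilon X_tu,\quad G=\epsilon^{-1}\sqrt{1+|DX|^2}\,f .$$
Here $w,g$ are functions of $(y,\tau)$, and $W,G$ are functions of $(v,\tau)$. Since $W=-Y_vw$ and $G=-Y_vg$,
$$W_v=-Y_v^2w_y-Y_{vv}w,\qquad G_v=-Y_v^2g_y-Y_{vv}g. \tag{1}$$

As in [1], fix $\mu\ge0$, a small $\theta>0$, a large $\ell$, and then a large $T_0=-\tau_0=\log h_0$. Put $T_1=(\log h)^{1/2}$. The *intermediate region* is $\{\ell\le y\le Y(\theta,\tau)\}$, and the *tip region* is $\{v\le\theta\}$. In each displayed pair of estimates, the first refers to the intermediate region and the second to the tip region.

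The hypotheses of [1, Theorem 1.2] are the following.

**(H1)** We have $|u|\le A$ on $\partial\Omega_{h_0}$. For $|y|\le\ell$ we have $|w|\le AT^{-1-\mu}$ if $T_0\le T\le\log h-1$, and $|w|\le AT^{-1/2-\mu}$ if $\log h-1\le T\le\log h$.

**(H2)** For $T_0\le T\le\log h$,
$$|g|\le AT^{-\mu}(\sqrt2-v)^2,\qquad |G|\le AT^{-\mu}\big(T^{1/2}+v^{-3}\min(1,v^2T/\ell^2)\big).$$

**(H3)** For $T_0\le T\le T_1-1$,
$$|g_y|\le AT^{-1/2-\mu}(\sqrt2-v)^{3/2},\qquad |G_v|\le AT^{-\mu}(v^{-2}+T^{1/2}).$$

**Theorem.** *Assume (H1)–(H3).*

*(a) For every $d\in(0,1]$, the estimates*
$$|w_y|\le CA\,T^{-1/2-\mu}(\sqrt2-v)^{1/2},\qquad |W_v|\le CA\,T^{-\mu}(1+vT^{1/2}) \tag{2}$$
*hold for $y\ge\ell+d$ and $T_0+d\le T\le T_1/2$. Here $C=C(M,\mu,\theta,\ell,T_0,d)$.*

*(b) They also hold with $d=0$ if $f$ is bounded across the edges $y=\ell$ and $T=T_0$, in the sense that*
$$|g|\le AT^{-1-\mu}\ \text{ for }\ell-1\le y\le\ell,\ T_0\le T\le T_1,\qquad |f|\le A\ \text{ on }\Omega_{2h_0}. \tag{3}$$

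### Previous work

Estimate (2) is the main theorem of Choi, Haslhofer and Hershkovits [1], where it is stated for $T_0\le T\le(\log h)^{1/4}$. I know of no other proof.

One point in the statement needs care. In [1] it is written with $d=0$ and without (3), under the convention that $\ell$ and $\tau_0$ may be adjusted finitely many times. Part (a) gives that statement with an arbitrarily small adjustment, and part (b) gives it with none. With neither an adjustment nor a bound such as (3), the estimate is false on the two edges, as Section 6 shows. The proof in [1] uses such a bound implicitly when it applies interior estimates across the edges.

### What is new

Like [1], we apply the maximum principle to $W_v$, and we take the earlier $C^0$ estimate and profile estimates as input. No result proved in [1] is used. There are three simplifications.

1. On the bowl, the model operator is a total derivative, so one integration gives a supersolution. This replaces the 34-step numerical recursion and the interval verification in [1, §2].
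2. The remaining terms of the barrier are given by one formula on the whole domain. The term $-v^2/(2-v^2)$ absorbs the error near $y=\ell$. This removes the third derivative and enhanced concavity estimates of [1, §3], and the gluing in [1, §4].
3. One cutoff in time handles both ends of the time interval and extends the range to $T\le\frac12(\log h)^{1/2}$. Because we normalize the equation before differentiating it, a standard interior gradient bound replaces the weighted Schauder estimates of [2].

## 2. Quoted results and the coefficients

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $M$. In particular, they do not change when $\ell$ and $T_0$ are increased. Constants $C$ may depend on the parameters listed in the theorem. The letter $n$ denotes a universal exponent, which may change from line to line.

The only quoted result about $u$ is the inner-outer estimate [2, Theorem 1.5]. It says that (H1) and (H2) imply, for $T_0\le T\le T_1$,
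$$|w|\le CAT^{-\mu}(\sqrt2-v),\qquad |W|\le CAT^{1/2-\mu}. \tag{4}$$

We use three facts about $M$. Let $H=(1+|D\phi|^2)^{-1/2}$ be its mean curvature and $\mathrm{II}$ its second fundamental form. Let $\varphi$ be the profile of the two-dimensional bowl with speed one, and put $r=v\sqrt{T/2}$.

**(P1)** As $T\to\infty$, we have $v(0,\tau)=\sqrt2+O(1/T)$, and $Y_v\to-\varphi'(r)$ in $C^2_{\rm loc}([0,\infty))$ as a function of $r$. See [4], restated in [2, Theorem 2.1].

**(P2)** There is $L\ge1$ such that for large $T$, $y\ge0$ and $v\ge LT^{-1/2}$,
$$-vv_y\asymp y/T,\qquad v|v_{yy}|+v^2|v_{yyy}|\lesssim v_y^2+1/T .$$
See [3, Theorem 1.8 and Corollary 1.10]. The $\kappa$-quadraticity assumed there holds after a fixed vertical shift [4], which does not affect these bounds.

**(P3)** There is $c_0>0$ such that, for every $x\in M$, the mean curvature flow $M_\lambda=M+\lambda e_4$ satisfies $|\nabla^j\mathrm{II}|\le C_jH(x)^{j+1}$ in the backward parabolic ball of radius $c_0/H(x)$ about $(x,0)$. See [5, Theorem 1.8].

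From now on we work in $\mathcal R=\{y\ge\ell-1,\ T\ge T_0\}$. Put
$$z=2-v^2,\qquad \sigma=\frac v{\sqrt z},\qquad s=\sqrt T\,\sigma,\qquad a=\frac1{1+Y_v^2},\qquad F=\frac1{v^2}+\frac1z=\frac2{v^2z}.$$

**Lemma 1.** *In $\mathcal R$ we have*
$$Tz\asymp y^2,\qquad a^{-1/2}\asymp1+s\lesssim T,\qquad |Y_{vv}|\lesssim T^{1/2}z^{-3/2}\lesssim T^2, \tag{5}$$
$$\frac a{(vz)^2}+\frac{|a_v|}{vz}+|a_{vv}|\lesssim\frac F{1+s}, \tag{6}$$
$$H\lesssim\epsilon\min(T^{1/2},v^{-1}). \tag{7}$$

*Proof.* First let $v\ge LT^{-1/2}$, so that $s\gtrsim1$. Integrating (P2) from $y=0$ and using (P1) gives $Tz\asymp y^2$, since $\ell$ is large. In particular $Tz\ge1$. Now (P2) gives
$$|v_y|\asymp s^{-1},\qquad |v_{yy}|\lesssim (Tv^3)^{-1},\qquad |v_{yyy}|\lesssim(Tv^4)^{-1}.$$
Since $Y_v=1/v_y$ and $Y_{vv}=-v_{yy}/v_y^3$, this proves (5). Next,
$$a=\frac{v_y^2}{1+v_y^2},\qquad a_v=\frac{2v_{yy}}{(1+v_y^2)^2},\qquad a_{vv}=\frac{2v_{yyy}}{v_y(1+v_y^2)^2}-\frac{8v_{yy}^2}{(1+v_y^2)^3}.$$
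So the left side of (6) is $\lesssim(z^{-1}+s)/(Tv^4)$. We have $sz=v\sqrt{Tz}\ge1$, because either $v\ge1$ or $z\ge1$. Also $s/(Tv^4)=F/(2s)$. This proves (6).

Now let $v\le LT^{-1/2}$. Then $z\asymp1$, $s\lesssim1$ and $F\asymp v^{-2}\gtrsim T$. By (P1), $|\partial_v^jY_v|\lesssim T^{j/2}$ for $j\le2$. In particular, $y$ is within $O(T^{-1/2})$ of its value at $v=LT^{-1/2}$. This gives (5) and (6) again.

Finally, convexity gives $\phi(x)\le x\cdot D\phi$, and the first component of $D\phi/|D\phi|$ is $\sqrt a$. Hence $H\le|D\phi|^{-1}\le\epsilon(y\sqrt a+v)$, and (7) follows from (5). ∎

## 3. The barrier

The operator called $L'_{\rm tip}$ in [1] can be written as
$$\mathcal L_0Q=-Q_\tau+(aQ)_{vv}+\Big(\frac Qv\Big)_v-\frac v2Q_v=Q_T+(aQ)_{vv}+\mathcal TQ,$$
where
$$\mathcal TQ=\frac z{2v}Q_v-\frac Q{v^2}.$$
Put $E=F+\frac12\sqrt{Tz}$.

**Proposition 2.** *There are $R>0$ and a continuous function $B\asymp1+s$ on $\mathcal R$ with the following properties. Across $r=R$, the derivative $B_v$ jumps strictly downwards. For $0<r\ne R$, the function $B$ is smooth, its derivatives of order at most two in $(v,\tau)$ are $O(T^n)$, and*
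$$\mathcal L_0B\le-E.$$

*Proof.* We take
$$B=(2-v)s+K\left(\frac{p(\min(r,R))}{p(R)}-\sigma^2\right), \tag{8}$$
with $p$, $R$ and $K$ chosen below. The first term interpolates between the collar and cylindrical barriers of [1]. The idea of adding an eventually constant function of $r$ is also from [1].

*The algebraic terms.* Since $\sigma_v=2\sigma/(vz)$, we have $\mathcal T\sigma=0$, and
$$\mathcal T[(2-v)s]=-\tfrac12\sqrt{Tz},\qquad \mathcal T[\sigma^2]=z^{-1},\qquad \mathcal T[1]=-v^{-2}.$$
Each $q\in\{(2-v)s,\ \sigma^2,\ 1\}$ satisfies $|\partial_v^jq|\lesssim q/(vz)^j$ for $j\le2$. By (6), therefore, $|(aq)_{vv}|\lesssim Fq/(1+s)$. Moreover $s\ge r$, $F\ge2$, and $2s_T=\sigma^2/s=v/\sqrt{Tz}\lesssim1/y$. Thus
$$\begin{aligned}
\mathcal L_0[(2-v)s]&=-\tfrac12\sqrt{Tz}+O(F),\\
\mathcal L_0[\sigma^2]&=z^{-1}+O(F/y),\\
\mathcal L_0[1]&=-v^{-2}+O(F/r).
\end{aligned}\tag{9}$$

*The function $p$.* Let $a_0=1/(1+\varphi'^2)$ and $J(r)=\exp\int_0^r\varphi'(\xi)^2\xi^{-1}\,d\xi$. Set
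$$p(r)=\frac1{r\,a_0(r)J(r)}\int_0^r(1+\xi)J(\xi)\,d\xi .$$
This function is smooth and positive on $[0,\infty)$. It solves
$$(a_0p)'+\frac pr=1+\frac1r,\qquad\text{and hence}\qquad (a_0p)''+\Big(\frac pr\Big)'=-\frac1{r^2}. \tag{10}$$

If $p$ were bounded, (10) would give $(a_0p)'\to1$, and so $p\ge a_0p\to\infty$. Thus $p$ is unbounded, and there are arbitrarily large $R$ with $p'(R)>0$. Fix such an $R$, so large that the last error term in (9) is at most $F/4$ for $r\ge R$. The condition $p'(R)>0$ gives the downward jump of $B_v$.

*The inequality.* Let $b$ denote the bracket in (8). For $r>R$ we have $b=1-\sigma^2$. Since $\ell$ is large, (9) gives $\mathcal L_0b\le-F/2$ there.

For $r<R$ we have $T\le2R^2v^{-2}$. So (10) and (P1) give, uniformly as $T\to\infty$,
$$\mathcal L_0[p(r)]=-\frac1{v^2}+\frac T2\big((a-a_0)p\big)_{rr}-\frac12\Big(1-\frac1T\Big)rp'=-\frac{1+o(1)}{v^2}.$$
In this region $F=(1+o(1))v^{-2}$ and $y\asymp\sqrt T$. In particular $-\mathcal L_0[\sigma^2]\le o(1)F$ by (9).

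So in both regions $\mathcal L_0b\le-cF$, where $c>0$ depends only on $M$. By the first line of (9), we can fix $K$, depending only on $M$, such that $\mathcal L_0B\le-E$.

Finally, $2-v>1/2$, while $K\sigma^2=O(s/y)\le s/4$ for large $\ell$. Hence $B\asymp1+s$. The derivative bounds follow from (8) and $z\ge1/T$. ∎

## 4. The exact equation and a crude bound

This section controls the exponentially small difference between $\mathcal L_0$ and the true operator. Let
$$\mathbf W=\epsilon^{-1}W,\qquad P=W_v=\mathbf W_\rho,\qquad \omega=\sqrt{1+|DX|^2},$$
where $\mathbf W$ is regarded as a function of $(\rho,t)$. We have $X_t=-\omega H$ and $\omega^{-2}=a(1-H^2)$. In particular $\omega\lesssim T$.

**Lemma 3.** *In $\mathcal R\cap\{v>0\}$ there is a linear second order elliptic operator $\mathcal L$ such that*
$$|\mathcal LP|\lesssim|G_v|+T^n\epsilon\,(|G|+|\mathbf W_t|). \tag{11}$$
*For every $C^2$ function $Q$, with $\partial=(\partial_v,\partial_\tau)$, it satisfies*
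$$|\mathcal LQ-\mathcal L_0Q|\lesssim T^n\epsilon^2\big(|\partial^2Q|+v^{-1}|\partial Q|+v^{-2}|Q|\big). \tag{12}$$

*Proof.* Let indices range over $\{\rho,t\}$, and put $m^{ij}=\delta_{ij}-X_iX_j/\omega^2$. For the graph $x_1=X$, the translator operator equals $-\omega^{-1}(m^{ij}X_{ij}+X_\rho/\rho-X_t)$. Varying $\phi$ by $u$ varies $X$ by $-\mathbf W$. Hence
$$m^{ij}\mathbf W_{ij}+\beta^i\mathbf W_i+\mathbf W_\rho/\rho-\mathbf W_t=\epsilon G,\qquad \beta^k=-2\omega^{-2}m^{ki}X_{ij}X_j .$$
Multiply by $\gamma=1/m^{tt}$, so that $\mathbf W_{tt}$ has coefficient one, and then differentiate in $\rho$. With $\kappa=\gamma(1-\beta^t)$ we obtain
$$\mathcal LP=(\gamma G)_v+\epsilon^{-1}\kappa_v\mathbf W_t, \tag{13}$$
where
$$\epsilon^2\mathcal LQ:=Q_{tt}-\kappa Q_t+\partial_\rho\big[\gamma m^{\rho\rho}Q_\rho+2\gamma m^{\rho t}Q_t+\gamma(\beta^\rho+\rho^{-1})Q\big].$$
The principal part $\gamma m^{ij}$ is positive definite.

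Differentiate the identities $D^2X=-\omega\,\mathrm{II}$ and $X_t=-\omega H$ in graph coordinates. By (P3), (7) and $\omega\lesssim T$,
$$|D^jX|\lesssim T^n\epsilon^{j-1},\qquad |D^{j-1}X_t|\lesssim T^n\epsilon^j\qquad(j=1,2,3). \tag{14}$$
Write $S_k$ for any function $S$ with $|S|+|S_v|\lesssim T^n\epsilon^k$. Since $\partial_\rho=\epsilon\partial_v$, (14) gives
$$\gamma=1+S_2,\quad \kappa=1+S_2,\quad m^{\rho\rho}=a+S_2,\quad m^{\rho t}=S_1,\quad \beta^\rho=\epsilon a_v+S_3 .$$
So (13) implies (11). Moreover $\partial_t=\epsilon^2Z$ with $Z=\partial_\tau+\frac v2\partial_v$. Therefore
$$\mathcal LQ-\mathcal L_0Q=\epsilon^2(Z^2+Z)Q+S_2ZQ+\partial_v\big[S_2Q_v+S_2ZQ+S_2Q+S_2Q/v\big],$$
which implies (12). ∎

We may assume $T_1\ge2T_0$, since otherwise the theorem is vacuous. In case (a) put $\ell'=\ell+d$. In case (b) put $\ell'=\ell$, and take $d=1/3$ in what follows. Define
$$\mathcal D=\{y\ge\ell',\ T_-\le T\le T_+\},\qquad T_-=T_0+d/2,\quad T_+=T_1-1 .$$

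**Lemma 4.** *We have*
$$|P|+|\mathbf W_t|\le CAT^{3-\mu}/v\ \text{ in }\mathcal D,\qquad |P|\le CAT^{1-\mu}\ \text{ on }\mathcal D\cap\{y=\ell'\}. \tag{15}$$

*Proof.* As in [2], we regard the elliptic equation as a parabolic one. The normal variation $N=Hu$ satisfies
$$\Delta_MN+\langle e_4,\nabla N\rangle+|\mathrm{II}|^2N=f .$$
Translate $N$ and $f$ along with the flow $M_\lambda$. With $\partial_\lambda$ the normal time derivative, the equation becomes $(\partial_\lambda-\Delta-|\mathrm{II}|^2)N=-f$.

Fix $x\in\mathcal D$ off the axis, and let $\delta=c\rho(x)=cv/\epsilon$ with $c$ small. By (7), $\delta H(x)\lesssim c$. By (P3), after rescaling by $\delta^{-1}$, the flow near $(x,0)$ is a graph over $T_xM$ with uniformly bounded derivatives. The interior $W^{2,1}_q$ estimate [6, Chapter VII], with $q>5$, and Sobolev embedding give
$$|\nabla N|(x)\le C\big(\delta^{-1}\sup|N|+\delta\sup|f|\big). \tag{16}$$
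The suprema are over the backward parabolic ball of radius $\delta$.

The corresponding points of $M$ differ from $x$ by at most $\delta$ horizontally and $\delta+\delta^2$ vertically. On them $T$ changes by $O(c)$, while $y$ and $v$ change by factors $1+O(c)$. For small $c=c(M,\ell,d)$ they therefore lie in
$$\mathcal U=\{y\ge\ell'-d,\ T_0\le T\le T_1\}.$$
If $y(x)=\ell'$, they also satisfy $y\le\ell+2$, where $z\le C/T$.

By definition, $\epsilon|N|\le\min(|w|,|W|)$ and $\epsilon^{-1}|f|\le\min(|g|,|G|)$. Use (4) and (H2), and in case (b) also (H1) and (3). They give
$$\epsilon|N|+v\epsilon^{-1}|f|\le CAT^{k-\mu}\quad\text{in }\mathcal U,$$
with $k=1$ everywhere and $k=-1$ where $y\le\ell+2$. So (16) yields $|\nabla N|(x)\le CAT^{k-\mu}/v$, with $k=1$ in general and $k=-1$ if $y(x)=\ell'$.

Finally, $\mathbf W=\omega N$, and $|D\omega|\lesssim\epsilon|Y_{vv}|+|DX_t|\lesssim\epsilon T^2$ by (5) and (14). Hence
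$$|D\mathbf W|\le\omega^2|\nabla N|+|D\omega||N|\le CAT^{2+k-\mu}/v .$$
Since $v\ge\theta$ on $y=\ell'$, both claims follow. ∎

## 5. Proof of the theorem

**The source term.** In the intermediate region, $|Y_v|$ is comparable to $\sqrt{T/z}$, with constants depending on $\theta$, and $\sqrt2-v\asymp z$. So (1), (5), (H2) and (H3) give $|G_v|\le CAT^{-\mu}\sqrt{Tz}$ there. In the tip region, (H3) gives $|G_v|\le CAT^{-\mu}E$ directly. In both regions $|G|\le CAT^{1-\mu}/v$. Thus (11) and (15) imply
$$|\mathcal LP|\le CAT^{-\mu}E\quad\text{in }\mathcal D\cap\{v>0\}. \tag{17}$$

**The cutoff.** On $(T_-,T_+)$ put
$$\chi=\Big(1-\frac{T_-}T\Big)\Big(1-\frac T{T_+}\Big),\qquad \zeta=T^{-\mu}\chi^{-6}.$$
Then $0<\chi\le1$, $|\chi'|\le1/T$ and $|\chi''|\le2/T^2$. Hence $|\zeta^{(j)}|\le\zeta\,\big(C_\mu/(T\chi)\big)^j$ for $j=1,2$.

Let $\Lambda\ge C_\mu$, and consider a point with $0<r\neq R$ and $\chi\ge\Lambda vT^{-1/2}$. There
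$$|\zeta'|\le\frac{C_\mu}\Lambda\frac\zeta{v\sqrt T},\qquad |\zeta''|\le\frac\zeta{v^2},\qquad \frac B{v\sqrt T}\lesssim\frac1v+\frac1{\sqrt z}\lesssim F .$$
Proposition 2 and (12) give
$$\mathcal L(\zeta B)\le\zeta\Big(-E+O(C_\mu/\Lambda)F+O(T^ne^{-T})v^{-2}\Big)\le-\tfrac12\zeta E. \tag{18}$$
For the last step we fix $\Lambda=\Lambda(M,\mu)$ large and use that $T_0$ is large.

**The maximum principle.** The function
$$\frac{|P|}{\zeta B}=\frac{\chi^6T^\mu|P|}{B}$$
is continuous on the compact set $\mathcal D$. It vanishes at $T=T_\pm$, and by rotational symmetry it vanishes at $v=0$. Let $m$ be its maximum. We claim that $m\le CA$. Suppose $m>0$, and consider a point where it is attained.

- If $y=\ell'$, then $B\gtrsim s\ge T/C$. The second bound in (15) gives $m\le CA$.
- If $\chi\le\Lambda vT^{-1/2}$, the first bound in (15) gives $m\le CA\chi^6T^3/v\le CA$.
- Otherwise the point is interior. For one choice of sign, the nonnegative function $m\zeta B\pm P$ vanishes there. The point is not on $r=R$, because a derivative cannot jump downwards at a minimum. So ellipticity, (17) and (18) give
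$$0\le\mathcal L(m\zeta B\pm P)\le-\tfrac12m\zeta E+CAT^{-\mu}E .$$
Since $\zeta\ge T^{-\mu}$, again $m\le CA$.

For $T_0+d\le T\le T_1/2$ we have $\chi\ge d/(6(T_0+1))$. Hence
$$|W_v|\le CAT^{-\mu}(1+s)\qquad\text{for }y\ge\ell',\quad T_0+d\le T\le T_1/2. \tag{19}$$

In case (b) it remains to extend (19) to the fixed compact set $\{y\ge\ell,\ T_0\le T\le T_0+1/3\}$. By (H1), (3) and the maximum principle [7, Theorem 3.7], $|u|\le CA$ on $\Omega_{h_0}$. By (H1) and (4), the same bound holds on $\Omega_{2h_0}\cap\{x_1>0\}$. This open set contains the compact set, and $|f|\le A$ on it. The interior elliptic estimate [7, Theorem 9.11] and Sobolev embedding give $|Du|\le CA$ on the compact set. So (19) holds there too.

**Conclusion.** In the tip region $s\le v\sqrt T$, so (19) is the second estimate in (2). In the intermediate region, (1), (4), (5) and (19) give
$$|w_y|\le Y_v^{-2}\big(|W_v|+|Y_{vv}||w|\big)\le CA\,\frac zT\,T^{-\mu}\sqrt{\frac Tz}=CA\,T^{-1/2-\mu}z^{1/2}.$$
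This is the first estimate in (2). ∎

## 6. Why the edges need a hypothesis

This section is not used in the proof. Hypotheses (H1)–(H3) impose no bound on $f$ in the open set $O=\Omega_{h_0}\cup\{|y|<\ell\}$. Fix a large $h$. Fix a point $x_*$ off the axis, either with $y=\ell$ and $T>T_0$, or with $T=T_0$ and $y>\ell$. Near $x_*$, the equation is a smooth elliptic equation in the two variables $(x_1,\rho)$.

Let $\xi\in O$ approach $x_*$ along a ray transverse to $\partial O$, and put $\eta=|\xi-x_*|$. Take the Dirichlet Green function of this two-variable problem with pole $\xi$. Multiply it by a smooth cutoff that vanishes on $B_{c\eta}(\xi)$ and equals one outside $B_{2c\eta}(\xi)\Subset O$. Call the result $u$.

Then $f=L_\phi u$ is smooth and supported in $O$. The Green function has a logarithmic singularity, so (H1)–(H3) hold with $A\le C_h|\log\eta|$. For all but one direction of the ray, the derivative of $u$ at $x_*$ along the level curve of $\phi$ has size comparable to $1/\eta$. So (2) fails at $x_*$ as $\eta\to0$.
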